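# Soliton Resolution for the Rational Solutions of the Novikov–Veselov Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the large-time behavior of every smooth localized rational solution of the Novikov–Veselov equation at zero energy. In the scale-invariant norm $L^1$, such a solution splits into finitely many rescaled stationary solutions, with no radiation. Their sizes are $t^\beta$ with $\beta$ rational and $\beta<1/3$, and this bound is sharp. Their centers are $O(t^{1/3})$ or have a nonzero limiting velocity. We also extend the $\sigma$-flow from polynomials to rational maps, which solves the initial value problem for all Liouville potentials of finite mass. Examples are constructed from Gould–Hopper polynomials.

## 1 Introduction

For a real function $U(z,t)$, with $z=x+iy$, the Novikov–Veselov (NV) equation at zero energy [18] reads

$$U_t=\partial F+\bar\partial\bar F,\qquad F=\partial^2U+3UV,\qquad \bar\partial V=\partial U. \tag{1}$$

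Our signs are those of [17]. The equation is associated with the Schrödinger operator $\partial\bar\partial+U$. It is invariant under $U\to\lambda^{-2}U(z/\lambda,t/\lambda^3)$, and this scaling preserves the $L^1$ norm. We study solutions of the form

$$U=2\partial\bar\partial\ln\tau,\qquad V=2\partial^2\ln\tau, \tag{2}$$

where $\tau$ is a real polynomial in $x,y,t$. We call (2) a *localized rational solution of degree* $d\ge1$ on a time interval if, at each time, $\tau>0$ and the top homogeneous part of $\tau$ in $(x,y)$ is positive definite of degree $2d$. The simplest is the stationary lump $Q=2(1+|z|^2)^{-2}$.

Many others come from the extended Moutard transformation. For holomorphic solutions $f,g$ of

$$f_t=f'''+3V_0f', \tag{3}$$

where $V_0(z,t)$ is holomorphic in $z$, define the skew product $W(f,g)$, up to a constant, by

$$W_z=f'g-fg',\qquad W_t=f_tg-fg_t-2(f''g'-f'g'').$$

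**Theorem 1.1** ([2, 6, 17]). *Let $f_1,f_2$ solve (3), and let $\tau=\operatorname{Im}\big(f_1\bar f_2+W(f_1,f_2)\big)+C$ with $C$ real. Then $U=2\partial\bar\partial\ln\tau$ and $V=V_0+2\partial^2\ln\tau$ solve (1) wherever $\tau\neq0$.*

Suppose $V_0=0$ and the seeds $f_1,f_2$ are polynomials. After a real linear change of seeds, one sees that the top part of a nonconstant $\tau$ either is $c|z|^{2d}$ or has mean zero on circles. So all the nonzero smooth solutions obtained in this way are localized. The motion of the roots of such a seed is the $\sigma$-flow of Taimanov and Tsarev [17], who used Theorem 1.1 to obtain blow-up in finite time.

Chang [4] studied the $\sigma$-flow through the Gould–Hopper polynomials $P_N=e^{t\partial^3}z^N$. He computed four rational solutions, found a solution of the Liouville equation as the pointwise limit of one of them, and proposed the study of such limits in general. Kazeykina and Muñoz [7] used the same polynomials to construct global solutions with $\|U\|_{L^2}\to\infty$. They asked which components should appear in a resolution into lumps.

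At positive energy, the Grinevich–Zakharov rational solutions split into traveling waves [8]. At zero energy, global existence [11, 12] and large-time asymptotics [19] are known when $-\partial\bar\partial-U\ge0$. That condition excludes every localized rational solution, since these have $\int U=2\pi d>0$. To our knowledge, only particular families of them have been analyzed. Our main result covers them all.

**Theorem 1.2.** *Let $U$ be a localized rational solution of degree $d$ on $[t_0,\infty)$. There are finitely many polynomials $G_j(x,y)\geq0$, each with finitely many zeros, centers $a_j(t)$, and scales $\lambda_j=t^{\beta_j}$ with $\beta_j\in\mathbb Q$, such that the profiles $U_j=2\partial\bar\partial\ln G_j$, taken pointwise, satisfy*

$$\lim_{t\to\infty}\Big\|U(z,t)-\sum_j\frac1{\lambda_j^2}\,U_j\Big(\frac{z-a_j}{\lambda_j}\Big)\Big\|_{L^1(\mathbb R^2)}=0. \tag{4}$$

*Moreover:*

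*(i) Each $U_j$ is nonzero and integrable, and is a stationary solution of (1) off the zeros of $G_j$. Each such zero is the limiting position of a term of smaller scale. The masses $\int U_j$ lie in $2\pi\mathbb Z$ and add up to $2\pi d$. If $i\ne j$ and $\beta_i=\beta_j$, then $|a_i-a_j|/\lambda_j\to\infty$.*

*(ii) Every $\beta_j$ is less than $1/3$. No smaller constant works for all solutions.*

*(iii) For each $j$, either $a_j=O(t^{1/3})$, or $a_j/t$ has a finite nonzero limit and $\beta_j<0$.*

*(iv) Let $\beta_*=\min\beta_j$. For integers $k\ge0$ and $1\le p\le\infty$, with $(k,p)\ne(0,1)$, there is $C_{k,p}>0$ such that*
$$\|\nabla^kU(t)\|_{L^p}\sim C_{k,p}\,t^{-(k+2-2/p)\beta_*}.$$

The second result shows that the moving terms in (iii) exist, with arbitrary distinct velocities. It concerns the Liouville potentials $2|S'|^2/(1+|S|^2)^2$, which have finite mass exactly when $S$ is rational.

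**Theorem 1.3.** *Let $S_0$ be a rational map of degree $d\geq1$.*

*(i) There are polynomials $p(z,t),q(z,t)$, of degree at most $d-1$ in $t$, such that $p/q=S_0$ at $t=0$ and $\tau=|p|^2+|q|^2$ gives a solution (2). It is localized of degree $d$ except at the real zeros of the resultant $\rho(t)$ of $p$ and $q$, where it blows up. For all but finitely many $\theta\in[0,2\pi)$, the datum $S_0(e^{i\theta}z)$ gives a solution that is smooth for all real $t$.*

*(ii) For $S_0$ in a dense Zariski-open set, the sum in (4) consists of $Q(z)$ and $d-1$ rescaled copies of $Q$. These have distinct nonzero velocities $v_j\in\mathbb C$ and sizes $6|v_j|^{-3}t^{-2}$. Hence $\|U\|_{L^\infty}\asymp t^4$ if $d\ge2$. Every choice of distinct nonzero velocities occurs for a solution that is smooth for all real $t$.*

Section 2 studies limits of tau functions, and Section 3 proves Theorem 1.2 apart from the sharpness in (ii). Section 4 proves Theorem 1.3. The examples of Section 5 establish the sharpness and show that singular profiles do occur. They also show that the family expected in [4] to stay smooth blows up for every $N\ge3$. Section 6 contains concluding remarks.

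## 2 Limits of Tau Functions

Write polynomials in $x,y$ as polynomials in $z$ and $w=\bar z$, and then let $z,w$ be independent complex variables. "Positive" and "real zero" refer to the plane $w=\bar z$. For $G\ne0$ put $U_G=2(\ln G)_{zw}$ and $V_G=2(\ln G)_{zz}$.

We say that $G$ satisfies the *residue condition* if

$$\oint U_GV_G\,dw=0 \tag{5}$$

for every $z$ and every closed contour on which $G(z,\cdot)\neq0$. This is an analogue of the locus condition for rational KdV solutions [1]. It is preserved by constant multiples, translations, rotations and dilations. It also passes to nonzero limits of polynomials of bounded degree.

**Lemma 2.1.** *The tau function of a localized rational solution satisfies (5) at each time.*

*Proof.* Let $\varphi=2\ln\tau$. Equation (1) says that the rational form

$$\eta=(U_{zz}+3U\varphi_{zz}-\varphi_{tw})\,dw-(U_{ww}+3U\varphi_{ww})\,dz$$

is closed. So its residue along an irreducible component of $\{\tau=0\}$ is a constant $c$.

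No component is a line $z=\text{const}$ or $w=\text{const}$, since such lines contain real points. Near a generic point the component is therefore a graph $w=\omega(z)$ with $\omega'\neq0$. Put $s=\omega^{-1}(w)$ and write

$$\varphi=\kappa\ln(w-\omega(z))+A(z,s)=\kappa\ln(s-z)+B(z,s),$$

with $A,B$ holomorphic. Expanding at the pole gives, on $s=z$,

$$\operatorname{Res}_w(U\varphi_{zz})=\kappa(A_{zzs}-A_{zss}),\qquad
\operatorname{Res}_z(U\varphi_{ww})=-\frac{\kappa}{\omega'^3}(B_{zzs}-B_{zss}).$$

The function $B-A=\kappa\ln\frac{\omega(s)-\omega(z)}{s-z}$ is symmetric in $z,s$, so the two differences in parentheses are equal. The other terms of $\eta$ are derivatives of rational functions in the variable of integration.

Computing $c$ on a line $z=\text{const}$ and on a line $w=\text{const}$ now gives $c=c/\omega'^3$. If $c\neq0$, the component is a line $w=\epsilon z+\text{const}$ with $\epsilon^3=1$. Then $w-\epsilon z$ divides the top part of $\tau$, which contradicts definiteness. So $c=0$. This proves (5) for generic $z$, and continuity gives it for all $z$. ∎

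Let $\mathcal K$ be the closure, among the nonzero polynomials of degree at most $2d$, of the set of positive polynomials satisfying (5). Its elements are nonnegative and satisfy (5). A nonzero limit of rescalings of its elements again lies in $\mathcal K$.

**Lemma 2.2.** *Every $G\in\mathcal K$ has finitely many real zeros. Its top homogeneous part has the form $c|z|^{2k}$. Its lowest homogeneous part at a real zero $b$ has the form $c_b|z-b|^{2m_b}$.*

*Proof.* **Step 1: a positive $G\in\mathcal K$ that depends on one real linear function is constant.** After a rotation $G=G(x)$, and $U_G=V_G=u(x)$ with $u=\frac12(\ln G)''$. By (5), $u^2$ has no residues. Hence $\int_{\mathbb R}u^2dx=0$, so $u=0$.

**Step 2: a positive definite form $G\in\mathcal K$ is $c|z|^{2k}$.** Write $G=(zw)^kg(w/z)$. Then $g>0$ on the unit circle; put $\psi(\theta)=2\ln g(e^{i\theta})$. At $z=1$, $w=e^{i\theta}$ we have $U_G=\psi''/w$ and $V_G=-2k-i\psi'-\psi''$. So (5) reads $\int_0^{2\pi}(\psi'')^2d\theta=0$, and $g$ is constant.

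**Step 3: the real zero set is finite.** Suppose not. After a rotation,
$$G=e(x,y)(y-\gamma(x))^l$$
near some real zero, with $e\neq0$ and $\gamma$ real analytic. Take positive $G_n\to G$ satisfying (5). On a fixed complex neighborhood of that zero,

$$G_n=e_n(x,y)\prod_{j=1}^l\big(y-y_{nj}(x)\big),\qquad e_n\to e,\quad y_{nj}\to\gamma .$$

The roots $y_{nj}$ have a bounded number of branch points. Along a subsequence they are therefore holomorphic on a fixed disk about some real $x_0$, and $y_{nj}'\to\gamma'$ uniformly on a smaller disk.

No $y_{nj}(x_0)$ is real, since $G_n>0$. Number the roots so that $\delta_n=|\operatorname{Im}y_{n1}(x_0)|$ is smallest. Then $\delta_n\to0$. Put

$$y_n=\operatorname{Re}y_{n1}(x_0),\qquad c_{nj}=(y_{nj}(x_0)-y_n)/\delta_n .$$

Thus $c_{n1}=\pm i$ and $|\operatorname{Im}c_{nj}|\ge1$. Along a further subsequence $c_{nj}\to c_j\in\mathbb C\cup\{\infty\}$, and

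$$\frac{G_n(x_0+\delta_nX,\;y_n+\delta_nY)}{G_n(x_0,y_n)}\longrightarrow\prod_{c_j\ne\infty}\Big(1-\frac{Y-\gamma'(x_0)X}{c_j}\Big).$$

This limit lies in $\mathcal K$, is not constant, and has no real zero. That contradicts Step 1.

Finally, the top and lowest parts of $G$ are limits of rescalings of $G$, so they lie in $\mathcal K$. They are positive definite by Step 3, and Step 2 applies. ∎

It follows that $U_G=O(|z|^{-3})$ and $V_G=O(|z|^{-2})$ at infinity, and that $U_G=O(|z-b|^{-1})$ near each real zero. Green's formula gives

$$\int U_G\,dx\,dy=2\pi\Big(k-\sum_b m_b\Big). \tag{6}$$

If $U_G\equiv0$, then $G=c\prod_b|z-b|^{2m_b}$. Indeed, the logarithm of the quotient extends to an entire harmonic function of at most logarithmic growth.

**Remark 2.3.** Suppose $U$ is localized on $[t_0,t_*)$ and $\tau(\cdot,t_*)\not\equiv0$ has a real zero $b$. This zero is isolated by Lemma 2.2. As $t\to t_*$, the function $\ln\tau$ stays bounded on a small circle about $b$ and tends to $-\infty$ at $b$. Since $\Delta\ln\tau=2U$, we get $\|U(t)\|_{L^\infty}\to\infty$.

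## 3 Asymptotic Behavior of Rational Solutions

We use the bubble-and-neck scheme familiar from harmonic maps [14]. Rescaling limits over Puiseux series appear for rational maps in [9]. Lemma 2.2 is what makes these ideas available for potentials that change sign.

A *window* $(a,\beta)$ consists of a convergent Puiseux series $a(t)$ at $t=\infty$ and a rational number $\beta$. In any window,

$$\tau(a(t)+t^\beta\xi,\,t)=t^\gamma\,\widehat G(\xi,t^{-1/n}), \tag{7}$$

where $\widehat G$ is polynomial in $\xi,\bar\xi$, analytic at $0$ in its last variable, and $G=\widehat G(\cdot,0)\neq0$. We call $G$ the *limit* in the window. It lies in $\mathcal K$ by Lemma 2.1.

### 3.1 The limits are stationary

**Lemma 3.1.** *If $U_G\not\equiv0$, then $U_G$ is a stationary solution off the real zeros of $G$. Moreover $\beta<1/3$ and $t^{2\beta}a'(t)\to0$.*

*Proof.* Put $\lambda=t^\beta$ and $\tilde U(\xi,t)=\lambda^2U(a+\lambda\xi,t)$, and rescale $V$ in the same way. Writing $\mathcal N$ for the right side of (1), we have

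$$\tilde U_t=\lambda^{-3}\mathcal N(\tilde U)+\frac\beta t(2+\xi\cdot\nabla)\tilde U+\frac{a'}\lambda\cdot\nabla\tilde U .$$

By (7), $\tilde U_t=o(1/t)$ off the real zeros of $G$. Divide the equation by $\lambda^{-3}+|\beta|/t+|a'|/\lambda$, which is at least a positive constant times $1/t$. Letting $t\to\infty$ gives

$$e\,\mathcal N(U_G)+g\,(2+\xi\cdot\nabla)U_G+v\cdot\nabla U_G=0,\qquad e+|g|+|v|=1 .$$

By Lemma 2.2, $U_G$ has an expansion at infinity in homogeneous functions, which may be differentiated termwise. Its first nonzero term $u$ has degree $-N\le-3$. Also $\mathcal N(U_G)=O(|\xi|^{-N-3})$.

The terms of degree $-N$ give $g(2-N)u=0$, so $g=0$. The terms of degree $-N-1$ then give $v\cdot\nabla u=0$. As $u$ decays and is not zero, $v=0$. Hence $e=1$ and $\mathcal N(U_G)=0$. The equalities $g=v=0$ say that $\beta\lambda^3/t\to0$ and $\lambda^2a'\to0$. ∎

### 3.2 The tree of windows

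Let the limit in $(a,\beta)$ have a real zero $b$ of order $2m$. We construct a *child* window $(a^+,\beta^+)$ at $b$.

Choose a closed disk about $b$ containing no other zero. Let $a^+(t)$ minimize $\tau(\cdot,t)$ on the corresponding disk in the $z$-plane. We may choose $a^+$ semialgebraic, so that it is a convergent Puiseux series for large $t$ [3]. By (7), $(a^+-a)/t^\beta\to b$.

Expand $\tau(a^++\zeta,t)=\sum_l h_l(\zeta,t)$, where $h_l$ is homogeneous of degree $l$ in $\zeta,\bar\zeta$. Define $\gamma_l$ by $\|h_l\|\asymp t^{\gamma_l}$, with $\gamma_l=-\infty$ if $h_l=0$. The limit in $(a^+,\beta)$ has lowest part $c|\xi|^{2m}$. Therefore, for some $\varepsilon>0$,

$$\gamma_l+l\beta\le\gamma_{2m}+2m\beta,\qquad h_{2m}=c\,t^{\gamma_{2m}}|\zeta|^{2m}\big(1+O(t^{-\varepsilon})\big), \tag{8}$$

and the inequality is strict for $l<2m$. Set

$$\beta^+=\max_{l<2m}\frac{\gamma_l-\gamma_{2m}}{2m-l}. \tag{9}$$

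This number is finite because $h_0>0$, and $\beta^+<\beta$.

The limit $G^+$ in $(a^+,\beta^+)$ has degree $2m$, is not homogeneous, and attains its minimum at $0$. So it cannot equal $c|\xi-b'|^{2m}$ for any $b'$. Hence all its real zeros have order less than $2m$.

The *root* window is constructed by the same rule (9), with $m=d$ and with a global minimum point of $\tau(\cdot,t)$ as center. We then attach a child at every real zero of every limit. The degrees decrease strictly along each branch, so we obtain a finite tree of windows $(a_j,\beta_j)$ with limits $G_j$. At a leaf, $G_j$ is positive and not constant, so $U_j\not\equiv0$ by (6).

### 3.3 Convergence

Fix a large $R$. Let $i$ be the parent of the node $j$, with $\lambda_i=\infty$ if $j$ is the root.

- The *neck* of $j$ is the annulus $R\lambda_j<|z-a_j|<\lambda_i/R$.
- The *body* of $j$ is the disk $|z-a_j|\le R\lambda_j$, with the disks $|z-a_l|<\lambda_j/R$ removed for all children $l$ of $j$.

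For large $t$, the necks and bodies partition the plane.

On the neck of $j$ put $\zeta=z-a_j$. By (8) and (9), $\tau$ equals a function of $t$ times $|\zeta|^{2m}(1+E)$, where

$$|\zeta|^k|\nabla^kE|\le C_k\,\mu,\qquad \mu=\frac{\lambda_j}{|\zeta|}+\frac{|\zeta|}{\lambda_i}+t^{-\varepsilon},\qquad k\geq0 .$$

The constants do not depend on $R$. For the root we may take $\mu=\lambda_j/|\zeta|$, since the top part of $\tau$ is exactly $c(t)|z|^{2d}$ by Lemma 2.2. As $\ln|\zeta|$ is harmonic,

$$|\nabla^kU|\le C_k'\,\mu\,|\zeta|^{-k-2}\quad\text{on the neck}. \tag{10}$$

Thus the $L^1$ norm of $U$ on each neck is at most $C/R+O(t^{-\varepsilon}\ln t)$.

On the body of $j$, the rescaled solution converges to $U_j$ uniformly with all derivatives, by (7). Outside that body, the $j$-th term of (4) has $L^1$ norm at most $C/R+o(1)$. So the upper limit of the norm in (4) is at most $C/R$. Letting $R\to\infty$ proves (4).

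We now discard the terms with $U_j\equiv0$; none of them is a leaf. Two nodes with equal exponents descend from different zeros of a common ancestor of larger scale, so they separate as stated. Every zero of $G_j$ has a leaf below it. Together with (6) and Lemma 3.1, this proves (i) and the inequality in (ii).

For (iv), put $\kappa=k+2-2/p>0$. By (10), the neck of $j$ contributes at most $C(R\lambda_j)^{-\kappa}$ to $\|\nabla^kU\|_{L^p}$. The bodies with $\beta_j>\beta_*$ contribute $o(t^{-\kappa\beta_*})$. The nodes with $\beta_j=\beta_*$ are leaves, so their profiles are smooth and nonzero. Letting $t\to\infty$ and then $R\to\infty$ proves (iv). The constant $C_{k,p}$ is the $\ell^p$ norm of the numbers $\|\nabla^kU_j\|_{L^p}$ over these leaves.

**Remark 3.2.** Any window $(a,\beta)$ with $U_G\not\equiv0$ appears in (4), in the sense that $\beta=\beta_j$ and $a-a_j=O(t^\beta)$ for some $j$. Otherwise every term of the sum, viewed in that window, would tend to zero locally in $L^1$ off a finite set.

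### 3.4 Motion of the centers

Suppose $a_j\sim bt^\alpha$ with $b\ne0$ and $\alpha>1/3$. We show that $\alpha=1$.

By Lemma 3.1, the limit $G$ in the window $(0,\alpha)$ has $U_G\equiv0$. Hence $G=c\prod_{b'}|\xi-b'|^{2m_{b'}}$. Also $G(b)=0$, since otherwise $G_j$ would be constant.

Choose a smooth cutoff $\chi_0$ that equals $1$ near $b$ and has no other zero of $G$ in its support. For a large time $t_1$ put

$$\chi(z)=\chi_0(z/t_1^\alpha),\qquad J(t)=\int\chi\,z\,U=-\int z\,\chi_{\bar z}\,\varphi_z,\qquad\varphi=2\ln\tau .$$

We compute $J''(t_1)$ in two ways.

First, on the support of $\nabla\chi$, formula (7) gives $\varphi_z$ as $\sum 2m_{b'}/(z-b't^\alpha)$ plus $t^{-\alpha-1/n}$ times a smooth function of $(zt^{-\alpha},t^{-1/n})$. By Cauchy's formula the main term contributes $2\pi m_bbt^\alpha$ to $J(t)$ for $t$ near $t_1$. Hence

$$J''(t_1)=\big(2\pi m_b\,b\,\alpha(\alpha-1)+o(1)\big)\,t_1^{\alpha-2}. \tag{11}$$

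Second, equation (1) gives

$$J'=-3\int\chi\,UV+\int\big(\chi_zU_z-z\chi_zF-z\chi_{\bar z}\bar F\big).$$

The density $UV$ obeys a conservation law. Using $V_{\bar z}=U_z$ and (1), one checks that

$$(UV)_t=2VU_t+\partial(U\varphi_{zt})-\bar\partial(V\varphi_{zt}),\qquad VU_t=\partial X+\bar\partial Y,$$

where

$$X=VU_{zz}+\tfrac12U_{\bar z}^2+\tfrac32(UV^2-U^2\bar V),\qquad Y=V\bar F-U_zU_{\bar z}+\tfrac12(U^3+V^3-V_z^2).$$

So $J''$ is an integral over the support of $\nabla\chi$. There (7) gives $\partial_t^l\nabla^k\varphi=O(t_1^{-l-k\alpha})$ for $k\ge1$ at $t=t_1$. Counting derivatives,

$$J''(t_1)=O(t_1^{-1-2\alpha})+O(t_1^{-5\alpha})=o(t_1^{\alpha-2}),$$

where the last step uses $\alpha>1/3$. Comparison with (11) forces $\alpha=1$. Then $t^{2\beta_j}a_j'\to0$ gives $\beta_j<0$. This proves (iii). ∎

## 4 The $\sigma$-flow on Rational Maps

Consider the equation

$$p_tq-pq_t=D_z^3\,p\cdot q:=p'''q-3p''q'+3p'q''-pq''' . \tag{12}$$

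For $q=1$ it is the $\sigma$-flow. In terms of $\psi=q/p$ it reads

$$\psi_t=\psi'''+6(\ln p)''\psi' . \tag{13}$$

This is the linear problem of the BKP equation, whose pole dynamics is studied in [15].

A solution of (12) gives a solution of (1) through $\tau=|p|^2+|q|^2$. This is a form of the separation of variables in [6, 10]. To check it, put $\nu=p_t\bar p+q_t\bar q$ and $K=\overline{p'q-pq'}$. In Hirota's notation,

$$\tau^2F=D_z^3D_{\bar z}\,\tau\cdot\tau=2K\,D_z^3\,p\cdot q,\qquad \tau^2\,\bar\partial(2\nu/\tau)=2K\,(p_tq-pq_t).$$

So $F=\bar\partial(2\nu/\tau)$, and (1) follows from $\tau_t=\nu+\bar\nu$.

Let $f_1,f_2,\dots$ solve $f_t=f'''$, and choose $W(f_a,f_b)$ antisymmetric in $a,b$. For even $n$ put $\Delta_n=\operatorname{Pf}\big(W(f_a,f_b)\big)_{a,b\le n}$, with $\Delta_0=1$. For odd $n$, first append the seed $1$, with $W(f,1)=f$. The next lemma is a form of the known Pfaffian construction [2, 5]. It is verified in the Appendix.

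**Lemma 4.1.** *The pair $(p,q)=(\Delta_n,\Delta_{n-1})$ solves (12).*

*Proof of Theorem 1.3.*

**An explicit family.** Let $n=d-1$. Choose distinct nonzero $v_j=-3k_j^2$ and arbitrary $c_j$, for $1\le j\le n$. Put
$$\kappa_{2j-1}=k_j,\qquad \kappa_{2j}=-k_j,\qquad \theta_j=z-v_jt-c_j.$$
Take the seeds $f_a=e^{\kappa_az+\kappa_a^3t}$ for $a\le2n$, and $f_{2n+1}=z$.

We may take $W(f_a,z)=(z-2/\kappa_a)f_a$ and $W(f_a,f_b)=f_af_bT_{ab}$. Here $T$ is the antisymmetric matrix with

$$T_{2j-1,2j}=2k_j\theta_j,\qquad T_{ab}=\frac{\kappa_a-\kappa_b}{\kappa_a+\kappa_b}\quad\text{if }\kappa_a+\kappa_b\ne0 .$$

Lemma 4.1 and the Schur complement formula give the solution

$$q=\operatorname{Pf}T,\qquad p=qS,\qquad S=z+2\sum_{a,b}\frac{(T^{-1})_{ab}}{\kappa_b}. \tag{14}$$

The polynomials $p,q$ have degrees $n+1,n$ in $z$, constant leading coefficients, and degree at most $n$ in $t$.

**Asymptotic behavior.** Let $t\to\infty$ with $|\theta_j|\le1$. The other $\theta_i$ grow linearly. So $q/\prod_{i\neq j}(2k_i\theta_i)\to2k_j\theta_j$, and $S-z\to2/(k_j^2\theta_j)$ on $|\theta_j|=1$. Since $S-z$ vanishes at $z=\infty$, for large $t$ we have

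$$S=z+\sum_{j=1}^n\frac{R_j}{z-b_j},\qquad b_j=v_jt+c_j+o(1),\qquad R_j\to-\frac6{v_j}. \tag{15}$$

In particular $p,q$ are coprime for large $t$. From (15), locally uniformly in $z$ and $\xi$,

$$S(z)\to z,\qquad S\Big(b_j-\frac{R_j}{b_j}+\frac{R_j}{b_j^2}\,\xi\Big)\to-\xi .$$

This exhibits $d$ lumps, of sizes $1$ and $|R_j|/|b_j|^2\sim6|v_j|^{-3}t^{-2}$. They carry the whole mass $2\pi d$ of $U\ge0$, so (4) has no other terms.

**Initial value problem.** Let $\mathcal R\subset\mathbb C^{2d+2}$ be the set of coprime pairs $(p,q)$ whose larger degree is $d$. On $\mathcal R$, the Sylvester map $(A,B)\mapsto Aq-pB$ is a bijection from pairs of degree less than $d$ to polynomials of degree less than $2d$. Its determinant is the resultant $\rho$. So (12), with $\deg p_t,\deg q_t<d$, defines a rational vector field that is regular on $\mathcal R$. This field commutes with the action of $GL_2(\mathbb C)$ on pairs.

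Applying $GL_2$ to (14) gives solutions with $2n+4=2d+2$ parameters. For generic parameters the initial value lies in $\mathcal R$, since a time shift only changes the $c_j$.

That initial value determines the parameters up to finitely many choices. Indeed, it determines the solution. Up to a factor, the $q$ of (14) is the only combination of the pair that has degree less than $d$. By (15), its roots determine the $v_j$ and $c_j$ up to order. Once the $k_j,c_j$ are fixed, so is the matrix in $GL_2$. Hence these initial values contain a dense Zariski-open subset of $\mathcal R$.

The $d$-th derivative of $(p,q)$ along the vector field is a regular function on $\mathcal R$. It vanishes on that subset, and so it vanishes identically. Thus every trajectory is a polynomial in $t$ of degree at most $d-1$, and (12) holds for all $t$.

The coefficients of $z^d$ are constant, so $\tau>0$ exactly when $\rho(t)\ne0$. Blow-up at the real zeros of $\rho$ follows from Remark 2.3. The pair $(p,q)(e^{i\theta}z,e^{3i\theta}t)$ also solves (12). Since $\rho(0)\neq0$, the polynomial $\rho(e^{3i\theta}t)$ has a real zero for only finitely many $\theta$. This proves (i).

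The action of $GL_2$ can change the sizes of the lumps, so it remains to examine its effect in (ii). The group $U(2)$ and scalar multiples leave $U$ unchanged. We may therefore assume that the map is $AS+B$ with $A>0$ and $S$ as in (15). The limits above become $Az+B$ and $-A\xi+B$. So the velocities are unchanged, the stationary lump is $A^2Q(Az+B)$, and every size is divided by $A$. The normalization in (ii) is $A=1$, $B=0$; for general data, $Q$ there is to be read as this rescaled and translated lump.

The rate $t^4$ follows from Theorem 1.2(iv). Finally, replacing $t$ by $t+is$ in (14) keeps the velocities, and it removes the real zeros of $\rho$ for all but finitely many real $s$. ∎

## 5 Rational Solutions from Gould–Hopper Polynomials

We recall from [4] that $P_N(z,t)$ is homogeneous of weight $N$ when $z,t$ have weights $1,3$, and that

$$P_N'=NP_{N-1},\qquad P_{N+1}=zP_N+3N(N-1)\,t\,P_{N-2}.$$

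Let $\zeta_N$ be the smallest real root of $P_N(\cdot,1)$. Then $0=\zeta_1=\zeta_2>\zeta_3>\zeta_4>\cdots$. Indeed, $\zeta_3=-6^{1/3}$, and inductively the recursion shows that $P_{N+1}(\zeta_N,1)$ has sign $(-1)^N$, opposite to its sign at $-\infty$. So for $N\ge3$ the root $\zeta_N$ is negative and simple, and $P_{N+1}(\zeta_N,1)\ne0$.

### Example 1: the exponent $1/3$ is sharp

We show that $\beta=k/(3k+1)$ occurs for every $k\ge1$. Take the seeds $P_4,P_7,\dots,P_{3k+1},P_1$, in this order. Put $p=\Delta_{k+1}$, $q=\Delta_k$, and
$$m=1+4+\dots+(3k+1)=(k+1)(3k+2)/2.$$

Each $W(P_a,P_b)$ is a homogeneous polynomial plus a constant. Let $\Delta^I$ be the Pfaffian formed from the homogeneous parts, with the seeds $P_a$, $a\in I$, omitted. These are specializations of Schur's $Q$-functions [13]. The weight of $\Delta^I$ is $m-s_I$, where $s_I=\sum_{a\in I}a$. The coefficient of $z^{m-s_I}$ is nonzero by Schur's identity $\operatorname{Pf}\frac{a-b}{a+b}=\prod\frac{a-b}{a+b}$ [16].

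Adding $c$ to $W(f_n,f_{n+1})$ adds $\pm c\Delta_{n-1}$ to $\Delta_{n+1}$ and leaves $\Delta_n$ unchanged. By induction, we can choose the constants so that consecutive $\Delta_n$ are coprime at $t=0$. With this choice, $p=\Delta^\emptyset$ and $q=\Delta^{\{1\}}$ up to constant multiples of the $\Delta^I$ with $|I|\ge2$.

For the homogeneous skew products,
$$\partial_tW(P_a,P_b)=W(\partial_tP_a,P_b)+W(P_a,\partial_tP_b),$$
because the difference is a constant of nonzero weight. Also $\partial_tP_a$ is a multiple of $P_{a-3}$, and $\partial_tP_1=0$. So $\partial_t\Delta^I$ is a combination of Pfaffians in which one omitted index has been raised by $3$. Hence $\deg_t\Delta^I\le k|I|$. In particular $\Delta^\emptyset=cz^m$.

By Lemma 4.1, $\Delta^{\{1\}}/\Delta^\emptyset=\sum_{j=0}^ke_jt^jz^{-1-3j}$ solves (13) with $(\ln p)''=-m/z^2$. This gives

$$(j+1)e_{j+1}=(3j+1)\big(6m-(3j+2)(3j+3)\big)e_j .$$

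Since $6m=(3k+2)(3k+3)$ and $e_0\neq0$, we have $e_k\ne0$.

Now put $z=t^\beta\xi$ with $\beta=k/(3k+1)$. The monomial $t^jz^{m-s_I-3j}$ of $\Delta^I$ has size $t^{m\beta+(j-ks_I)/(3k+1)}$. For $|I|\geq2$ this is $o(t^{m\beta})$, because $j\le k|I|<ks_I$. Therefore

$$(p/q)(t^\beta\xi,t)\longrightarrow\xi^{3k+1}/e_k\qquad(\xi\ne0).$$

By Remark 3.2, this $\beta$ is one of the exponents in (4). An imaginary time shift makes the solution smooth for all real $t$. This completes the proof of Theorem 1.2. For $k=1$ one can take $p=z^5+1$ and $q=z^4+24tz$.

### Example 2: shrinking lumps and lumps of fixed size

Take $\tau=1+|P_N|^2$ with $N\ge3$, as in [7]. Then $U\le2|P_N'|^2=O(t^{2(N-1)/3})$ for $|z|\le Ct^{1/3}$, and $U$ is bounded elsewhere if $C$ is large. The stated order is attained at $z=\zeta_Nt^{1/3}$. So $\beta_*=-(N-1)/3$, and the blow-up found in [7] has the exact rate
$$\|U\|_{L^2}\sim C_{0,2}\,t^{(N-1)/3}.$$

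Next take $p=z^4-12sz$ and $q=z^3+6s$, where $s=t+i$. Both sides of (12) equal $-18z^4$, and $p,q$ are coprime for real $t$. At each of the four zeros $a$ of $p$ we have $(p/q)(a+\xi)\to\pm2\xi$. So $U$ splits into four lumps of size $1/2$, three of which recede like $t^{1/3}$. All its $H^k$ norms stay bounded.

### Example 3: a singular profile of negative mass

Put $\theta=z+6it$, $r=-i/\theta$ and $V_0=-2/\theta^2$. Differentiation shows that $f=z^2+2zr$ and $g=z+r$ solve (3), and that
$$W(f,g)=z^3/3-4t+(z^2+2i)r.$$
Apply Theorem 1.1 with $f_1=f+ig$ and $f_2=-if-g$. This gives a solution (2) with

$$\tau=|\theta|^2\hat\tau,\qquad\hat\tau=|f|^2-|g|^2-2\operatorname{Im}W(f,g)+C .$$

Here $\tau$ is a polynomial with top part $|z|^6$. Let $C\ge2/3$ and put

$$G=|z|^4-|z|^2-\tfrac23\operatorname{Im}z^3+C\ \ge\ (|z|-1)^2\big(|z|^2+\tfrac43|z|+\tfrac23\big).$$

We check that $\tau>0$ for large $t$.

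- At $\theta=0$ we have $\tau=4|z|^2-1>0$.
- For $0<|\theta|\le1$, put $u=z+2r$. Then, uniformly in $u$,
$$\hat\tau=|zu|^2-\tfrac14|z+u|^2+\tfrac13\operatorname{Im}z^3-\operatorname{Im}(z^2u)-2\operatorname{Re}(u-z)+C\ \ge\ 72t^3-O(t^2).$$
- For $|\theta|\ge1$ we have $|r|\le1$, so $\hat\tau>0$ outside a fixed disk. On that disk,
$$\hat\tau=G(z+r)-4\operatorname{Re}r+O(t^{-2})=G(z+r)+\frac2{3t}+O(t^{-2})>0 .$$

The limit in the window $(0,0)$ is $36G$. If $C=2/3$, then $G$ has three zeros of order two, at $z^3=i$. The profile has mass $-2\pi$ by (6), and it is unbounded at these zeros because $G_{zzz}\neq0$. So the zeros of $G_j$ cannot be excluded in Theorem 1.2.

If $C>2/3$, the profile is smooth, has mass $4\pi$, and is negative at the origin. It changes sign, unlike the Liouville and Tzitzeica potentials $\pm e^u$ suggested as limits in [4].

### Example 4: the family proposed in [4]

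Let $f_1=P_N+2iz$ and $f_2=-iP_N+z$, with $N\ge3$. In [4] it is expected that a suitable constant makes this solution smooth for all $t\ge0$. We show that no constant does.

Theorem 1.1 gives

$$\tau=|P_N|^2+3\operatorname{Im}(P_N\bar z)+2|z|^2-\operatorname{Im}\Big(zP_N-\frac{2P_{N+1}}{N+1}\Big)+C .$$

For $N=4$ this is the polynomial printed in [4]. For $N=3,5$ some of the printed coefficients differ from it.

Let $z_0=\epsilon\,\zeta_Nt^{1/3}$ with $\epsilon=e^{\pm2\pi i/3}$. This is a simple root of $P_N$. If $N\not\equiv2\pmod3$, then

$$\tau(z_0,t)=\frac{2P_{N+1}(\zeta_N,1)}{N+1}\operatorname{Im}(\epsilon^{N+1})\,t^{(N+1)/3}+O(t^{2/3}).$$

This tends to $-\infty$ for one of the two choices of $\epsilon$.

If $N\equiv2\pmod3$, then $P_{N+1}(z_0,t)$ is real. For $u=O(t^{1/3})$ there is a point $z=z_0+O(t^{(2-N)/3})$ with $P_N(z,t)=u$. At that point

$$\tau=|u|^2+\operatorname{Im}\big(u(3\bar z_0-z_0)\big)+2|z_0|^2+O(1).$$

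Since $|3\bar z_0-z_0|^2=13|z_0|^2$, the best choice of $u$ gives $\tau=-\frac54|z_0|^2+O(1)$, which also tends to $-\infty$.

So whenever $\tau(\cdot,0)>0$, the solution blows up at a finite positive time, by Remark 2.3.

## 6 Concluding Remarks

Every localized rational solution that stays smooth resolves into finitely many stationary profiles, and its Sobolev norms follow exact power laws. The proof uses no explicit formula for the solution. It rests on the residue condition (5) and on the conservation law for $UV$.

Theorem 1.2 does not treat non-rational data, for which radiation must be taken into account. We have also not determined which rational numbers below $1/3$ occur as exponents, or which stationary solutions occur as profiles.

## Appendix: Proof of Lemma 4.1

Let $\Phi$ be a column of an even number of seeds, and let $\Omega=(W(f_a,f_b))$ be invertible. Put $\Psi_j=\Omega^{-1}\Phi^{(j)}$ and

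$$a=\Phi^T\Psi_1,\qquad b=\Phi^T\Psi_2,\qquad c=\Phi'^T\Psi_2,\qquad e=\Phi^T\Psi_3 .$$

From $\Omega'=\Phi'\Phi^T-\Phi\Phi'^T$ and antisymmetry we get

$$(\ln\operatorname{Pf}\Omega)'=a,\qquad a'=b-a^2,\qquad b'=c+e-ab,$$

$$\Psi_0'=\Psi_1-a\Psi_0,\qquad\Psi_1'=\Psi_2-a\Psi_1,\qquad\Psi_2'=\Psi_3-b\Psi_1+c\Psi_0 .$$

Hence
$$\Psi_0'''=\Psi_3-2a\Psi_2+(6a^2-4b)\Psi_1+(6ab-6a^3-e)\Psi_0.$$
The formula for $W_t$ gives

$$\partial_t\Psi_0=\Psi_3-2a\Psi_2+2b\Psi_1-e\Psi_0=\Psi_0'''+6a'\Psi_0' .$$

So every component of $\Psi_0$ solves (13) with $p=\operatorname{Pf}\Omega$.

For even $n$, the $n$-th component of $\Psi_0$ is $\Delta_{n-1}/\Delta_n$, by Cramer's rule for Pfaffians. For odd $n$, the last seed is $1$, so $\Phi=\Omega\mathbf e+\mathbf e$, where $\mathbf e$ is the last basis vector. The $n$-th component is then $(\Omega^{-1})_{n,n+1}=-\Delta_{n-1}/\Delta_n$. In both cases (12) follows. If $\Delta_n\equiv0$, then (12) is trivial. ∎
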